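\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A short proof of the anisotropy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Karu and Xiao on generic Artinian reductions of Stanley-Reisner rings. In characteristic $2$ such a reduction has additive operators that send the square of a middle degree element $g$ to the products of $g$ with monomials. Anisotropy for homology spheres and pseudo-manifolds follows directly, with no identity for the mixed volume. We also prove the differential identity conjectured by Papadakis and Petrotou by expanding one product of linear factors, and we recover anisotropy over $\QQ$.
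\end{abstract}

\maketitle

\section{Introduction}

The necessity part of McMullen's $g$-conjecture for a simplicial homology sphere $\Delta$ follows from the Hard Lefschetz theorem for the ring
\[ H(\Delta)=K[x_1,\ldots,x_N]/\big(I_\Delta+(\theta_1,\ldots,\theta_n)\big), \qquad \theta_i=\sum_j a_{i,j}x_j.\]
Here $\Delta$ has dimension $n-1$, the $a_{i,j}$ are indeterminates over a field $k$, and $K=k(a_{i,j})$. Papadakis and Petrotou \cite{PP} obtained Hard Lefschetz in characteristic $2$ by showing that nonzero elements of degree at most $n/2$ have nonzero squares. Adiprasito, Papadakis and Petrotou \cite{APP} extended this to pseudo-manifolds and cycles. For a pseudo-manifold one passes to the quotient $\overline H(\Delta)$ of $H(\Delta)$ by the kernel of the Poincar\'e pairing.

Karu and Xiao \cite[Theorems 1.2 and 4.4]{KX} proved anisotropy in the following form, where $l=x_1+\cdots+x_N$. It contains the Hard Lefschetz theorem for $l$.

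\begin{theorem}[Karu, Xiao]\label{thm-main}
Let $k$ have characteristic $2$, let $\Delta$ be a pseudo-manifold of dimension $n-1$, and let $m\le n/2$. Then the quadratic form
\[ Q_l(g)=l^{n-2m}g^2\in H^n(\Delta)\simeq K\]
is anisotropic on $\overline H^m(\Delta)$. In particular, it is anisotropic on $H^m(\Delta)$ when $\Delta$ is a homology sphere over $k$.
\end{theorem}

They derived it from an identity for the mixed volume $W_\Delta:H^n(\Delta)\to K$, conjectured in \cite[Conjecture 14.1]{PP} and proved in \cite[Theorem 4.1]{KX}. For a vector $J=(j_1,\ldots,j_s)$ of vertices, possibly with repetitions, put $|J|=s$ and $x_J=x_{j_1}\cdots x_{j_s}$. For $I=(i_1,\ldots,i_n)$ put
\[ a_I=a_{1,i_1}\cdots a_{n,i_n},\qquad \partial_I=\partial_{a_{1,i_1}}\cdots\partial_{a_{n,i_n}}.\]
If a monomial $u$ in the $x_j$ is the square of a monomial $v$, we set $\sqrt u=v$. Otherwise we set $\sqrt u=0$.

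\begin{theorem}[Karu, Xiao]\label{thm-conj}
Let $k$ have characteristic $2$ and let $\Delta$ be a pseudo-manifold of dimension $n-1$. If $|I|=|J|=n$, then
\[ \partial_I W_\Delta(x_J)=W_\Delta(\sqrt{x_Ix_J})^2.\]
\end{theorem}

Specialization then gave a result in characteristic $0$ \cite[Theorem 1.3]{KX}.

\begin{theorem}[Karu, Xiao]\label{thm-zero}
Let $k=\QQ$ and let $\Delta$ be a homology sphere over $\FF_2$ of dimension $n-1$. Then $Q_l$ is anisotropic on $H^m(\Delta)$ for all $m\le n/2$.
\end{theorem}

We prove all three theorems below. The proofs of the first two are independent of each other, and each takes less than a page.

The original proof of Theorem~\ref{thm-conj} uses invariant theory, Pl\"ucker relations and induction on $n$. Karu, Larson and Stapledon \cite{KLS} extended it to every positive characteristic and showed that the result is equivalent to a Parseval-Rayleigh identity, of the kind first found for lattice polytopes in \cite{APPS}. In characteristic $2$ this identity reads
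\begin{equation}\label{eq-PR}
W_\Delta(x_J)=\sum_I a_I\,W_\Delta(\sqrt{x_Ix_J})^2 .
\end{equation}
Such identities are now known for complete intersections \cite{AOPP} and for Gorenstein and Cohen-Macaulay rings \cite{Poc,AKOPP1}, and they yield anisotropy for $F$-pure Gorenstein rings \cite{AKOPP2}. Adiprasito and Hakavuori \cite{AH} derive a quadratic version from the van Kampen obstruction.

The shortest earlier route that we know is the one in Katz's exposition \cite[Section 6]{Katz}, which parallels \cite{AOPP}. One constructs $W_\Delta$ and characterizes it by its vanishing on the defining ideal and its values on maximal simplices. With a square root operator and a determinantal identity, one checks that the right hand side of (\ref{eq-PR}) has these properties. Finally one separates the terms of (\ref{eq-PR}).

Our observation is that the check of vanishing on the ideal already proves anisotropy. If we separate the terms first, this check produces additive maps $T_I:H(\Delta)\to H(\Delta)$ with
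\[ T_I(g^2x_J)=g\sqrt{x_Ix_J}.\]
For $n=2m$ and $x_I=x_L^2$ we get $T_I(g^2)=gx_L$, so $g^2=0$ forces $g$ to be orthogonal to every monomial. The construction of $W_\Delta$, its characterization, the determinantal identity and (\ref{eq-PR}) itself all drop out, and the argument applies to any simplicial complex. Our proof of Theorem~\ref{thm-conj} likewise needs no characterization of $W_\Delta$. It uses only the formula that defines this map.

The ingredients of $T_I$ are not new. Taking square roots of monomials is the standard Frobenius splitting of a Stanley-Reisner ring, whose $F$-purity goes back to Hochster and Roberts \cite{HR}. Multiplying by $\theta_1\cdots\theta_n$ in order to descend to the quotient is Fedder's device \cite{Fedder}. Both ideas appear in the proofs of Parseval-Rayleigh identities in \cite{AOPP,Katz,AKOPP2}, which are the closest earlier work. What appears to be new is their direct use on $H(\Delta)$, together with the computation in Section~\ref{sec-conj}.

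\subsection{Outline of the article}
Section~\ref{sec-SR} contains the definitions and standard facts behind the statements above. Section~\ref{sec-two} proves Theorem~\ref{thm-main} and can be read first. Theorem~\ref{thm-conj} is proved in Section~\ref{sec-conj} and Theorem~\ref{thm-zero} in Section~\ref{sec-zero}.

\section{Stanley-Reisner rings}\label{sec-SR}

Let $\Delta$ be a simplicial complex of dimension $n-1\ge0$ on the vertices $1,\ldots,N$, and let $S=K[x_1,\ldots,x_N]$. The ideal $I_\Delta\subset S$ is spanned by the monomials whose support is not a simplex of $\Delta$. With $H(\Delta)$ as in the introduction, put
\[ \overline H^m(\Delta)=H^m(\Delta)/\{g : g\cdot H^{n-m}(\Delta)=0\}.\]
The map $Q_l:H^m(\Delta)\to H^n(\Delta)$ factors through this quotient.

For a set $\sigma$ of vertices we write $x_\sigma=\prod_{j\in\sigma}x_j$. If $\sigma$ has $n$ elements, then $\det\sigma\neq0$ denotes the minor of $(a_{i,j})$ with columns $\sigma$.

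\subsection{Homology spheres}
We call a pure complex $\Delta$ a homology sphere over $k$ if the link of each simplex $\tau$, including $\tau=\emptyset$, has the reduced $k$-homology of a sphere of dimension $n-1-|\tau|$. The next theorem is the only result on Stanley-Reisner rings that we quote; see \cite[Chapter II]{Stanley}.

\begin{theorem}[Reisner, Hochster, Stanley]\label{thm-Gor}
Let $\Delta$ be a homology sphere over a field $k$ of any characteristic. Then $\dim_K H^d(\Delta)$ is the $h$-number $h_d(\Delta)$, which depends only on the face numbers of $\Delta$. Moreover, $h_n(\Delta)=1$ and the multiplication $H^d(\Delta)\times H^{n-d}(\Delta)\to H^n(\Delta)$ is a perfect pairing.
\end{theorem}

Thus $\overline H(\Delta)=H(\Delta)$ for homology spheres.

\subsection{Pseudo-manifolds and Brion's formula}\label{sec-Brion}
A pure complex $\Delta$ is a pseudo-manifold if each $(n-2)$-simplex is a face of exactly two maximal simplices, and any two maximal simplices are joined by a chain of maximal simplices in which neighbours share an $(n-2)$-simplex.

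Let $k$ have characteristic $2$ and let $F=K(t_1,\ldots,t_n)$, with new indeterminates $t_i$. For a maximal simplex $\sigma$, let $y^\sigma\in F^N$ be the unique point with
\[ y^\sigma_j=0\quad(j\notin\sigma),\qquad \theta_i(y^\sigma)=t_i\quad(i=1,\ldots,n).\]
As in \cite{KX}, the mixed volume is defined by Brion's formula \cite{Brion}, a sum over the maximal simplices:
\begin{equation}\label{eq-W}
W_\Delta(f)=\sum_\sigma\frac{f(y^\sigma)}{\chi_\sigma},\qquad \chi_\sigma=(\det\sigma)\,x_\sigma(y^\sigma),\qquad f\in S.
\end{equation}

The following lemma is standard (see \cite{Brion,Lee}). Its only role is to justify the identification $H^n(\Delta)\simeq K$ made in the statements of Theorems~\ref{thm-main} and~\ref{thm-conj}. We include the usual proof for completeness.

\begin{lemma}\label{lem-top}
For a pseudo-manifold $\Delta$, formula (\ref{eq-W}) induces an isomorphism $H^n(\Delta)\to K$.
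\end{lemma}

\begin{proof}
Clearly $W_\Delta(I_\Delta)=0$, $W_\Delta(\theta_if)=t_iW_\Delta(f)$ and $W_\Delta(x_\sigma)=1/\det\sigma$. For an $(n-2)$-simplex $\tau$, let $\lambda_\tau(t)$ be the determinant formed by the column $t$ and the columns $\tau$ of $(a_{i,j})$. No two of these linear forms are proportional, and Cramer's rule gives $y_j^\sigma=\lambda_{\sigma\setminus j}/\det\sigma$ for $j\in\sigma$. So the only possible poles of $W_\Delta(f)$ in $t$ lie along the hyperplanes $\lambda_\tau=0$. Such a pole can come only from the two maximal simplices $\sigma,\sigma'\supset\tau$, which contribute
\[ \frac1{\lambda_\tau}\left(\frac{f(y^\sigma)}{x_\tau(y^\sigma)}+\frac{f(y^{\sigma'})}{x_\tau(y^{\sigma'})}\right).\]
On $\lambda_\tau=0$ both points are supported on $\tau$, so they coincide and the pole cancels. Hence for homogeneous $f$ the function $W_\Delta(f)$ is a polynomial in $t$, homogeneous of degree $\deg f-n$. It is zero if $\deg f=n-1$, and we obtain a nonzero linear map $H^n(\Delta)\to K$.

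It remains to see that $\dim H^n(\Delta)\le1$. In $H(\Delta)$ we have the relations
\[ 0=\lambda_\tau(\theta_1,\ldots,\theta_n)=\sum_{i\notin\tau}\det(\tau\cup i)\,x_i.\]
Suppose a monomial $u$ is supported in a maximal simplex $\sigma$ and is divisible by $x_j^2$. The relation for $\tau=\sigma\setminus j$, multiplied by $u/x_j$, expresses $u$ through monomials of larger support. Therefore the $x_\sigma$ span $H^n(\Delta)$. The relation for $\tau$, multiplied by $x_\tau$, gives $(\det\sigma)x_\sigma=(\det\sigma')x_{\sigma'}$ for the two maximal simplices containing $\tau$. By connectivity, any one $x_\sigma$ spans.
\end{proof}

\section{Anisotropy in characteristic $2$}\label{sec-two}

In this section $k$ has characteristic $2$ and $\Delta$ is any simplicial complex of dimension $n-1$.

\begin{lemma}\label{lem-T}
For each $I$ with $|I|=n$ there is an additive map $T_I:H(\Delta)\to H(\Delta)$ such that
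\[ T_I(g^2x_J)=g\sqrt{x_Ix_J}\]
for all $g\in H(\Delta)$ and all monomials $x_J$.
\end{lemma}

Before constructing $T_I$, we deduce anisotropy from it. The parity argument that handles the factor $l$ is taken from \cite[Corollary 4.3]{KX}.

\begin{coro}\label{cor-aniso}
Let $g\in H^m(\Delta)$, where $m\le n/2$. If $l^{n-2m}g^2=0$, then $g\cdot H^{n-m}(\Delta)=0$.
\end{coro}

\begin{proof}
We use induction on $s=n-2m$. Let $x_L$ be a monomial of degree $n-m$, so that $x_L^2$ has degree $n+s$. We must show that $gx_L=0$.

If $s=0$, write $x_L^2=x_I$. Then $gx_L=T_I(g^2)=0$.

If $s\ge1$, write $x_L^2=x_Ix_Jx_j$ with $|I|=n$ and $|J|=s-1$. The monomial $x_Ix_Jx_i$ is a square only for $i=j$, so
\[ T_I(lg^2x_J)=\sum_{i=1}^N g\sqrt{x_Ix_Jx_i}=gx_L.\]
It suffices to check that $lg^2x_J=0$. For $s=1$ this is the hypothesis. For $s\ge2$ the hypothesis reads $l^{s-2}(lg)^2=0$. By induction $lg$ annihilates $H^{n-m-1}(\Delta)$, and this space contains $gx_J$.
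\end{proof}

The corollary says that $Q_l(g)=0$ only if $g=0$ in $\overline H^m(\Delta)$. This is Theorem~\ref{thm-main}.

\subsection{Proof of Lemma~\ref{lem-T}}
Put
\[ \Theta=\theta_1\cdots\theta_n=\sum_{|I'|=n}a_{I'}x_{I'}.\]
The $a_{I'}$ are distinct square-free monomials in the $a_{i,j}$. They are therefore linearly independent over $k(a_{i,j}^2)$, and hence over its subfield $K^2=\{c^2:c\in K\}$. Choose a $K^2$-linear map $K\to K^2$ that sends $a_I$ to $1$ and all other $a_{I'}$ to $0$. Following it by the square root $K^2\to K$, we get an additive map $\rho:K\to K$ with
\[ \rho(b^2c)=b\,\rho(c),\qquad \rho(a_{I'})=\delta_{I,I'}.\]

Define an additive map $\phi:S\to S$ by $\phi(cu)=\rho(c)\sqrt u$ for $c\in K$ and monomials $u$. Then
\[ \phi(g^2f)=g\,\phi(f)\qquad\text{for all } f,g\in S,\]
because both sides are additive in $f$ and in $g$, and they agree when $f$ and $g$ are single terms. Now set
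\[ T_I(f)=\phi(\Theta f).\]
This map satisfies the required formula:
\[ T_I(g^2x_J)=g\sum_{I'}\rho(a_{I'})\sqrt{x_{I'}x_J}=g\sqrt{x_Ix_J}.\]
It preserves $I_\Delta$, because a square monomial has the same support as its root. It preserves $(\theta_1,\ldots,\theta_n)$, because
\[ T_I(\theta_if)=\phi\Big(\theta_i^2\,f\prod_{r\ne i}\theta_r\Big)=\theta_i\,\phi\Big(f\prod_{r\ne i}\theta_r\Big).\]
Being additive, it descends to $H(\Delta)$. \qed

\section{The conjecture of Papadakis and Petrotou}\label{sec-conj}

We return to the setting of Section~\ref{sec-Brion}. The derivatives $\partial_{a_{i,j}}$ act on $F[x_1,\ldots,x_N]$, with all variables $t$ and $x$ held fixed. In characteristic $2$ they commute with multiplication by squares.

Since squaring is additive, Theorem~\ref{thm-conj} follows from (\ref{eq-W}) by summing the next lemma over $\sigma$. This reduction to one summand is also the first step in \cite{KX}. The lemma replaces the rest of the proof given there.

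\begin{lemma}\label{lem-local}
Let $\sigma$ be a maximal simplex, $y=y^\sigma$, and $|I|=n$. For every monomial $x_J$,
\[ \partial_I\,\frac{x_J(y)}{\chi_\sigma}=\left(\frac{\sqrt{x_Ix_J}\,(y)}{\chi_\sigma}\right)^2.\]
\end{lemma}

\begin{proof}
Let $E:F[x_1,\ldots,x_N]\to F$ be the $F$-linear map with $E(u)=(\sqrt u\,(y))^2$ for monomials $u$. In other words, $E$ discards the monomials that are not squares and evaluates the rest at $y$. It vanishes on the ideal generated by
\[ x_j\quad(j\notin\sigma),\qquad (x_j+y_j)^2=x_j^2+y_j^2\quad(j\in\sigma).\]
Modulo this ideal we have $\theta_i+t_i\equiv\sum_{j\in\sigma}a_{i,j}(x_j+y_j)$. Permanent and determinant agree in characteristic $2$, so
\[ P:=\prod_{i=1}^n(\theta_i+t_i)\equiv(\det\sigma)\prod_{j\in\sigma}(x_j+y_j).\]

We claim that $E(x_JP)=\chi_\sigma\,x_J(y)$. If $J$ has an entry outside $\sigma$, both sides are zero. Otherwise, expand $x_J\prod_{j\in\sigma}(x_j+y_j)$ into $2^n$ terms. Each term has the value $x_J(y)\,x_\sigma(y)$ at $y$, and in exactly one term all exponents of the $x_j$ are even. This proves the claim, which we rewrite as
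\[ \frac{x_J(y)}{\chi_\sigma}=\frac{E(x_JP)}{\chi_\sigma^2}.\]
The $F$-linear map $E/\chi_\sigma^2$ sends monomials to squares in $F$, so it commutes with $\partial_I$. Since $\partial_IP=x_I$, applying $\partial_I$ to the right hand side gives $E(x_Ix_J)/\chi_\sigma^2$, as required.
\end{proof}

\section{Anisotropy in characteristic $0$}\label{sec-zero}

We finish with the specialization argument of \cite[Section 5]{KX}. Let $R$ be the localization of $\ZZ[a_{i,j}]$ at the prime ideal $(2)$. It is a discrete valuation ring with residue field $K=\FF_2(a_{i,j})$ and fraction field $K_0=\QQ(a_{i,j})$. The graded ring
\[ H_R=R[x_1,\ldots,x_N]/\big(I_\Delta+(\theta_1,\ldots,\theta_n)\big)\]
becomes $H(\Delta)$ after tensoring with either of these fields.

\begin{proof}[Proof of Theorem~\ref{thm-zero}]
The Betti numbers of each link over $\QQ$ are at most those over $\FF_2$, and they have the same alternating sum. So $\Delta$ is also a homology sphere over $\QQ$. By Theorem~\ref{thm-Gor}, the spaces $H_R^d\otimes K$ and $H_R^d\otimes K_0$ both have dimension $h_d(\Delta)$. Hence the finitely generated $R$-module $H_R^d$ is free.

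Let $g\in H_R^m\otimes K_0$ be nonzero. After scaling by a power of $2$, it lies in $H_R^m$ and is nonzero modulo $2$. By Theorem~\ref{thm-main}, the element $l^{n-2m}g^2\in H_R^n$ is nonzero modulo $2$. Since $H^n_R$ is free, this element is nonzero in $H_R^n\otimes K_0$.
\end{proof}

\end{document}
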